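\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dB}{\dim_{\rm B}}
\newcommand{\dV}{\dim_{\rm v}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\title[The dimension of the set of weak KAM solutions]
{The dimension of the set of weak KAM solutions of a generic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a convex Hamiltonian with a $C^r$-generic potential, $r<\infty$, the weak
KAM solutions of all cohomology classes together form a set of finite Hausdorff
dimension. Without convexity, the solutions of each class form a set of
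dimension at most the first Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected Riemannian manifold $M$ of dimension $n\ge1$. By a
\emph{Hamiltonian} we mean a function $H:T^*M\to\R$ which is
\begin{itemize}
\item continuous, and
\item \emph{coercive}: $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{itemize}
It is \emph{convex} if it is convex in $p$. There is exactly one constant
$\alpha(H)$ for which the equation
$$
H(x,du)=\alpha(H)
$$
has viscosity solutions \cite{LPV,Fa}. Modulo constants, these solutions form a
compact subset $\cS(H)$ of the Banach space
$$
X=C^0(M)/\R,\qquad \|u\|=\max u-\min u.
$$
They are the weak KAM solutions of Lagrangian dynamics and the correctors of
homogenization theory. We write $\dH$ and $\dB$ for the Hausdorff dimension and
the upper box dimension.

The set $\cS(H)$ can be large. Let $f\ge0$ be a continuous function which
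vanishes at $x_0,\dots,x_k$. Suppose that these points have positive mutual
distances $d_f$ for the length element $f|dx|$. Then
\begin{equation}\label{example}
u=\min_i\big(t_i+d_f(x_i,\cdot)\big)
\end{equation}
solves $|du|=f$, and $u(x_i)=t_i$ when the $t_i$ are small. So
$\dH\cS(|p|-f)\ge k$. If $f$ has infinitely many isolated zeros, the dimension is
infinite. The Hamiltonian $|p|^2-f^2$ has the same solutions. We shall see that
a generic potential removes this behavior for a whole family of equations at
once.

A \emph{$k$-parameter family} is a family of Hamiltonians $H_a$, $a\in\R^k$, such
that
\begin{itemize}
\item the coercivity is uniform for $a$ in a bounded set, and
\item $H_a(x,p)$ is Lipschitz in $a$, uniformly on bounded subsets of
$\R^k\times T^*M$.
\end{itemize}
A subset of a Fr\'echet space $E$ is \emph{residual} if it contains a dense
$G_\delta$. It is \emph{prevalent} if it contains a Borel set all of whose
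translates have full measure for some fixed compactly supported probability on
$E$. Both kinds of sets are dense, and both are stable under countable
intersections; see \cite{HSY}. A property holds for a \emph{typical} $V\in E$ if
it holds on a set which is both residual and prevalent.

\begin{Thm}\label{main}
Let $(H_a)$ be a $k$-parameter family of convex Hamiltonians and let $r\ge0$ be an
integer. For a typical $V\in C^r(M)$,
$$
\dH\bigcup_{a\in\R^k}\cS(H_a+V)\le k\,(r+3n+4).
$$
For $V$ in a prevalent set, the same bound holds for the upper box dimension of
the union over any bounded set of parameters.
\end{Thm}

The main example comes from cohomology. Let $b=\dim H^1(M,\R)$. Choose closed
1-forms $\omega_c$ of class $c$ depending linearly on $c\in H^1(M,\R)$, and put
$$
H_c(x,p)=H\big(x,p+\omega_c(x)\big).
$$
This is a $b$-parameter family as soon as $H$ is Lipschitz in $p$ on bounded
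subsets of $T^*M$, and in particular when $H$ is convex.

For a Tonelli Hamiltonian with a generic potential, Ma\~n\'e \cite{Ma} proved that
a given class has a unique minimizing measure, and hence a unique solution.
Bernard and Contreras \cite{BC} proved that every class has at most $1+b$ static
classes, so that each set $\cS(H_c+V)$ has dimension at most $b$. These results
do not bound the dimension of the union over $c$, which depends on how the
solutions vary with the class.

The size of this union matters in the variational approach to Arnold diffusion.
There one has to make uncountably many barrier functions nondegenerate with a
single perturbation, and this is done by showing that they form a set of finite
dimension \cite{CY,BKZ}. Cheng and Yan \cite{CY} and Zhou \cite{Zh} obtained
H\"older parametrizations of solutions attached to a two-dimensional normally
hyperbolic cylinder. Cheng and Xue \cite{CX} obtained one for the elementary
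solutions on an energy level of a system with two degrees of freedom. These
arguments rest on the order properties of minimizing orbits in low dimension. To
our knowledge, finite dimensionality was open, even generically, when no such
order exists.

Theorem~\ref{main} gives it for any number of degrees of freedom. Call
\emph{barrier function} the difference of a backward and a forward weak KAM
solution of the same class.

\begin{Cor}\label{tonelli}
Let $H$ be a Tonelli Hamiltonian and $2\le r<\infty$. The following holds for a
typical $V\in C^r(M)$:

The weak KAM solutions of $H+V$ of all cohomology classes form a set of Hausdorff
dimension at most $b\,(r+3n+4)$. The barrier functions of all classes form a set
of Hausdorff dimension at most $2b\,(r+3n+4)$.
\end{Cor}

Much less is known about $\cS(H)$ when $H$ is not convex, which is the case of
two-player games. For games with finitely many states, generic uniqueness of the
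solution was proved by Akian, Gaubert and Hochart \cite{AGH}, and by Hochart
\cite{Ho} by means of accretive operators. The authors of \cite{AGH} describe the
structure of the set of solutions as a fundamental issue, and they point out that
their theorem does not extend easily to nonconvex Hamilton--Jacobi equations. Our
second result bounds this set for all values of the parameter.

For a finite set $F\subset X$, let $\sep F$ be the least distance between two of
its points. Define
$$
\dV S=\sup\left\{\frac{\log\#F}{\log(1+\diam F/\sep F)}\;:\;
F\subset S,\ 2\le\#F<\infty\right\},
$$
with $\dV S=0$ if $S$ has at most one point. Then $\dH S\le\dB S\le\dV S$ for
compact $S$, and $\dV S\ge1$ as soon as $S$ has two points.

\begin{Thm}\label{nonconvex}
Let $(H_a)$ be any $k$-parameter family and let $r\in\{0,1,\dots,\infty\}$. For a
typical $V\in C^r(M)$,
$$
\dV\cS(H_a+V)\le k\qquad\text{for every }a\in\R^k,
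$$
and, for $0<t\le k$,
$$
\dH\{a\in\R^k:\dV\cS(H_a+V)\ge t\}\le k-t.
$$
\end{Thm}

The bound $k$ is attained on open sets of potentials. Take functions
$\psi_0,\dots,\psi_k\ge0$ with disjoint supports and maximum $1$, and let
$H_a=|p|+2\psi_0+\sum_{i\ge1}a_i\psi_i$. If $|V|<1/2$, we can choose $a$ so that
$H_a(\cdot,0)+V$ has the same maximum on each of the $k+1$ supports. Then
\eqref{example} applies.

\begin{Cor}\label{correctors}
Let $H$ be a Hamiltonian which is Lipschitz in $p$ on bounded sets. The following
holds for a typical $V\in C^\infty(M)$:

For every $c\in H^1(M,\R)$ we have $\dB\cS(H_c+V)\le b$. The set of classes with
more than one solution is empty if $b=0$, and has Hausdorff dimension at most
$b-1$ otherwise.
\end{Cor}

We do not expect the constant in Theorem~\ref{main} to be sharp. We do not know
whether the union of the sets $\cS(H_a+V)$ has finite dimension for a generic
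$C^\infty$ potential, or for nonconvex families.

\section{Abstract Results}

Throughout this section $E$ is a Fr\'echet space.

\subsection{Residual sets}

A map $\Sigma$ from a metric space to the subsets of another one is \emph{upper
semi-continuous} if, whenever $V_j\to V$ and $y_j\in\Sigma(V_j)$, a subsequence of
$(y_j)$ converges to a point of $\Sigma(V)$. Its values are then compact, possibly
empty, and $\{V:\Sigma(V)\subset U\}$ is open for every open set $U$.

\begin{Lemma}\label{residual}
Let $\Sigma$ be upper semi-continuous on $E$ and let $D\ge0$. The set
$\{V:\dB\Sigma(V)\le D\}$ is Borel. If it is prevalent, then
$\dH\Sigma(V)\le D$ for a typical $V$.
\end{Lemma}

\begin{proof}
Let $\cN(V,\delta)$ be the least number of open balls of radius $\delta$ which
cover $\Sigma(V)$. It is an upper semi-continuous function of $V$. Since $\dB$ can
be computed along $\delta=2^{-\ell}$, the first claim follows. The sets
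$$
U_j=\{V:\ \cN(V,\delta)\le\delta^{-D-1/j}\text{ for some }\delta<1/j\}
$$
are open. They contain the given prevalent set, so they are dense. On their
intersection the lower box dimension of $\Sigma(V)$ is at most $D$, and so is the
Hausdorff dimension.
\end{proof}

\subsection{Convex functions}\label{convex}

Let $F:\R^N\to\R$ be a convex function such that
\begin{itemize}
\item $F$ is nondecreasing in each variable, and
\item $F(\xi+(t,\dots,t))=F(\xi)+t$ for all $t\in\R$.
\end{itemize}
For $\eta>0$, its approximate subdifferential is
$$
\partial_\eta F(\xi)=\{q\in\R^N:\ F(y)\ge F(\xi)+\langle q,y-\xi\rangle-\eta
\ \text{ for all }y\}.
$$
It is a nonempty closed convex set. By the two conditions on $F$, it lies in the
simplex $\Delta$ of probability vectors. Adding two of the defining inequalities
gives
\begin{equation}\label{monotone}
\langle q-q',\xi-\xi'\rangle\ge-2\eta
\qquad\text{for }q\in\partial_\eta F(\xi),\ q'\in\partial_\eta F(\xi').
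\end{equation}

Fix $\sigma\in(0,1]$. If $I\subset\{1,\dots,N\}$ has $m\ge1$ elements, a subscript
$I$ denotes the projection to $\R^I$. A compact convex set $K\subset\Delta$ is
\emph{$m$-thick} if, for some such $I$, the set $K_I$ contains a translate of the
cube $[0,\sigma/m^2]^I$.

The next statement is a quantitative form of the classical estimate on the
singular sets of convex functions and monotone operators \cite{Za,AA}. The
application of that estimate to the critical value, seen as a function of
finitely many coefficients of the potential, is due to Bernard and Contreras
\cite{BC}. Here $N$ will tend to infinity, and we need the dependence on $N$ to be
polynomial.

\begin{Prop}\label{thick}
If $\xi$ is uniformly distributed in $[0,\rho]^N$, the probability that
$\partial_\eta F(\xi)$ is $m$-thick is at most
$$
\left(\frac{8m^4N\eta}{\rho\,\sigma^2}\right)^m.
$$
\end{Prop}

\begin{proof}
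Put $\tau=\sigma/m^2$. Fix $I$ with $m$ elements, and fix the coordinates of $\xi$
outside $I$. A cube of side $\tau$ in $[0,1]^I$ contains a closed cell $Q$ of the
grid of mesh $\tau/2$. There are at most $(2/\tau)^m$ such cells in $[0,1]^I$.

For a given $Q$, the set of $\xi$ such that $Q\subset(\partial_\eta F(\xi))_I$ is
closed. Let $\xi$ and $\xi'$ belong to it. We can choose
$q\in\partial_\eta F(\xi)$ and $q'\in\partial_\eta F(\xi')$ which project to
opposite vertices of $Q$, in such a way that
$$
\langle q-q',\xi-\xi'\rangle=-\frac\tau2\sum_{i\in I}|\xi_i-\xi_i'|.
$$
By \eqref{monotone}, $|\xi_i-\xi_i'|\le4\eta/\tau$ for all $i\in I$. So this set
has $m$-dimensional volume at most $(4\eta/\tau)^m$. We conclude by summing over
$Q$, integrating in the other coordinates, and summing over the at most $N^m$
choices of $I$.
\end{proof}

A set which is not thick is close to a space of low dimension. We prove this by
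selecting a minor of maximal volume, a device familiar from matrix approximation
\cite{GT}.

\begin{Lemma}\label{thin}
Let $K\subset\Delta$ be a nonempty compact convex set which is not $m_0$-thick.
Then there are an integer $0\le m<m_0$ and vectors $q^1,\dots,q^m\in K-K$ such
that:
\begin{enumerate}
\renewcommand\theenumi{\roman{enumi}}
\item either $m=0$ or $K$ is $m$-thick;
\item every $q\in K-K$ can be written $q=\sum_\nu c_\nu q^\nu+e$, with
$|c_\nu|\le1$ for all $\nu$ and $|e_j|\le\sigma$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a set $I$ with $m$ elements, put
$$
v_I=\max\{|\det(q^1_I,\dots,q^m_I)|:\ q^1,\dots,q^m\in K-K\},
\qquad v_\emptyset=1.
$$
Among the sets with at most $m_0$ elements, choose $I$ which maximizes
$\sigma^{-\#I}v_I$. Then $v_I>0$. Let $m=\#I$, and let $q^1,\dots,q^m$ realize
$v_I$.

Suppose $m\ge1$. The minors of order $m-1$ of the matrix $(q^1_I,\dots,q^m_I)$ are
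bounded in absolute value by $\max_iv_{I\setminus\{i\}}\le v_I/\sigma$. So the
entries of its inverse are bounded by $1/\sigma$. As $K-K$ is convex and
symmetric, $(K-K)_I$ contains $\sigma/m$ times each vector of the standard basis
of $\R^I$. Thus $K_I$ contains a segment of length $\sigma/m$ parallel to each
axis. The Minkowski average of these $m$ segments is a cube of side $\sigma/m^2$
contained in $K_I$. This proves (i), and it also shows that $m<m_0$.

Given $q\in K-K$, write $q_I=\sum c_\nu q^\nu_I$. Cramer's rule gives
$|c_\nu|\le1$. The vector $e=q-\sum c_\nu q^\nu$ vanishes on $I$. For $j\notin I$,
the determinant of $q^1,\dots,q^m,q$ in the coordinates $I\cup\{j\}$ has absolute
value $|e_j|\,v_I$. Since $m+1\le m_0$, it is at most
$v_{I\cup\{j\}}\le\sigma v_I$.
\end{proof}

\subsection{Accretive families}

Consider the following data:
\begin{itemize}
\item A separable normed space $X$ and a continuous linear map $E\to X$ with dense
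range. An element of $E$ and its image are denoted by the same letter.
\item A compact set $A\subset\R^k$.
\item An upper semi-continuous map $S$ from $A\times E$ to the subsets of $X$.
\end{itemize}
We require that for each compact set $B\subset E$ there is $L>0$ such that
\begin{equation}\label{accretive}
\lambda\|u-u'\|\le\|V-V'-\lambda(u-u')\|+L|a-a'|
\end{equation}
whenever $\lambda>0$, $V,V'\in B$, $u\in S(a,V)$ and $u'\in S(a',V')$. For $a=a'$
this is the accretivity condition used in \cite{Ho}. Generic continuity results
for accretive operators, without parameters, can be found in \cite{Ve}.

\begin{Thm}\label{abstract}
For a typical $V\in E$ we have $\dV S(a,V)\le k$ for all $a\in A$, and
$$
\dH\{a\in A:\dV S(a,V)\ge t\}\le k-t\qquad\text{for }0<t\le k.
$$
\end{Thm}

\begin{proof}
Fix a countable set $E_0\subset E$ whose image is dense in $X$. A \emph{pattern}
consists of $N\ge2$ elements $w_1,\dots,w_N$ of $E_0$ and two rational numbers
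$\theta,\eta\in(0,1)$ such that
$$
\kappa:=\min_{i\ne j}\|w_i-w_j\|-4\eta
-\frac{\theta}{1-\theta}\max_{i,j}\|w_i-w_j\|>0.
$$
Its \emph{exponent} $s$ is defined by $N=\theta^{-s}$. There are countably many
patterns. Given one of them, let $Z(V)$ be the set of $a\in A$ such that $S(a,V)$
meets each of the closed balls $\overline B(w_i,\eta)$. The map $Z$ is upper
semi-continuous.

We claim that, for a typical $V$,
\begin{equation}\label{claim}
Z(V)=\emptyset\quad\text{if }s>k,\qquad\qquad
\dH Z(V)\le k-s\quad\text{if }s\le k.
\end{equation}
Let $\omega_0,\omega_1,\dots$ be independent and uniform in $\{1,\dots,N\}$, and
put
$$
g(\omega)=\sum_{m\ge0}\theta^mw_{\omega_m}.
$$
The law of $g$ has compact support in a finite dimensional subspace of $E$. Fix
$V_0\in E$, and take for $B$ the set of all $V_0+g(\omega)$.

Let $V=V_0+g(\omega)$ and $V'=V_0+g(\omega')$, where $\omega$ and $\omega'$ first
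differ at the index $m$. Write $i=\omega_m$ and $j=\omega'_m$. If $a\in Z(V)$ and
$a'\in Z(V')$, choose
$$
u\in S(a,V)\cap\overline B(w_i,\eta),\qquad
u'\in S(a',V')\cap\overline B(w_j,\eta).
$$
Then $\|u-u'\|\ge\|w_i-w_j\|-2\eta$, while
$$
\|V-V'-\theta^m(u-u')\|\le
\theta^m\Big(2\eta+\frac\theta{1-\theta}\max_{i',j'}\|w_{i'}-w_{j'}\|\Big).
$$
So \eqref{accretive} with $\lambda=\theta^m$ gives
$$
L|a-a'|\ge\kappa\,\theta^m.
$$

Cover $A$ by at most $C\theta^{-km}$ compact cells of diameter less than
$\kappa\theta^m/L$. By the last inequality, all the sequences $\omega$ for which
$Z(V_0+g(\omega))$ meets a given cell agree up to the index $m$. Hence a given cell
is met with probability at most $N^{-m}$, and the expected number of cells which
are met is at most $C\theta^{-m(k-s)}$.

If $s>k$, letting $m\to\infty$ shows that $Z(V_0+g)$ is almost surely empty. The
open set $\{V:Z(V)=\emptyset\}$ is then prevalent, hence dense. If $s\le k$,
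Markov's inequality and the Borel--Cantelli lemma show that almost surely at most
$m^2\theta^{-m(k-s)}$ cells are met for all large $m$. So
$\dB Z(V_0+g)\le k-s$ almost surely, and Lemma~\ref{residual} applies. This proves
\eqref{claim}.

Now let $V$ satisfy \eqref{claim} for all patterns, and suppose that
$\dV S(a,V)>t\ge0$. There is a set $F=\{u_1,\dots,u_N\}\subset S(a,V)$ with
$N>(1+\diam F/\sep F)^t$. Choose a rational $\theta$ slightly smaller than
$(1+\diam F/\sep F)^{-1}$, so that
$$
N>\theta^{-t}\qquad\text{and}\qquad\frac\theta{1-\theta}\diam F<\sep F.
$$
A small rational $\eta$ and elements $w_i\in E_0$ with $\|w_i-u_i\|\le\eta$ then
define a pattern of exponent $s>t$, for which $a\in Z(V)$. For $t=k$ this
contradicts \eqref{claim}. For $t<k$ it shows that $\{a:\dV S(a,V)>t\}$ is covered
by countably many sets of Hausdorff dimension at most $k-t$. Applying this to
numbers $t'$ increasing to $t$ gives the statement.
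\end{proof}

\section{Application to Hamilton--Jacobi equations}

We return to $X=C^0(M)/\R$ and take $E=C^r(M)$. The facts on viscosity solutions
that we use are collected in the appendix. Since $\R^k$ is a countable union of
balls, it is enough to prove both theorems with $a$ restricted to a closed ball
$A$.

As long as $V$ stays in a bounded subset of $C^0(M)$, there are positive constants
$R$ and $L$ such that the solutions of $H_a+V$, $a\in A$, are $R$-Lipschitz and
$$
|H_a(x,p)-H_{a'}(x,p)|\le L|a-a'|\qquad\text{for }a,a'\in A,\ |p|\le R.
$$
By Ascoli's theorem and the stability of solutions, the maps
$$
(a,V)\longmapsto\cS(H_a+V)\qquad\text{and}\qquad
V\longmapsto\Sigma(V):=\bigcup_{a\in A}\cS(H_a+V)
$$
are upper semi-continuous.

Let $u$ and $u'$ be solutions of $H_a+V$ and $H_{a'}+V'$, with constants $\alpha$
and $\alpha'$. Let $x^+$ and $x^-$ be a maximum point and a minimum point of
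$u-u'$. Lemma~\ref{touch}, applied to $u-u'$ and to $u'-u$, gives
\begin{equation}\label{compare}
(V'-V)(x^-)-L|a-a'|\ \le\ \alpha'-\alpha\ \le\ (V'-V)(x^+)+L|a-a'|.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{nonconvex} and Corollary \ref{correctors}.}
Evaluate the function $V'-V+\lambda(u-u')$ at $x^+$ and at $x^-$. By
\eqref{compare},
$$
\|V'-V+\lambda(u-u')\|\ge\lambda\|u-u'\|-2L|a-a'|.
$$
This is \eqref{accretive} with the constant $2L$, so Theorem~\ref{abstract}
applies. The corollary follows by taking the family $(H_c)$ and, if $b\ge1$, the
value $t=1$.
\qed
\medskip

We now prepare the proof of Theorem~\ref{main}. From here on the Hamiltonians are
convex and $r$ is finite. Fix $V_0\in E$, and choose $R$ and $L$ as above for all
continuous potentials $V$ with $|V-V_0|\le3$. Put
$$
C_0=2R\diam M,\qquad C_1=C_0+2R+2.
$$
The letter $C$ denotes constants which depend only on $M$, $r$, $A$, $V_0$ and the
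family.

For each $\delta\in(0,1)$ choose a smooth partition of unity
$\varphi_1,\dots,\varphi_N\ge0$, with $\varphi_j$ supported in a ball
$B(x_j,\delta)$, such that $N\le C\delta^{-n}$ and
\begin{equation}\label{partition}
\|\Phi(\xi)\|_{C^r}\le C\delta^{-r}\max_j|\xi_j|,
\qquad\text{where }\Phi(\xi)=\sum_j\xi_j\varphi_j.
\end{equation}
It is obtained by normalizing bump functions centered at the points of a maximal
$\delta/2$-separated set. For a function $w$ on $M$ we write
$\hat w=(w(x_j))_j\in\R^N$. If $w$ is $2R$-Lipschitz, then
$|\Phi(\hat w)-w|\le2R\delta$.

To a convex Hamiltonian $G$ we associate the function
$$
F_G(\xi)=\alpha\big(G+\Phi(\xi)\big),\qquad\xi\in\R^N.
$$
By Corollary~\ref{alpha}, it satisfies the assumptions of \S\ref{convex}. An
\emph{$\e$-solution} of $G$ is an $R$-Lipschitz function $u$ such that
$$
\alpha(G)-\e\le G(x,du)\le\alpha(G)+\e
$$
in the viscosity sense. The next lemma says that such a function is almost
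determined by its pairings with an approximate subdifferential of $F_G$. The proof
uses a convex combination of two subsolutions, as in Ishii's comparison argument
\cite{Is}.

\begin{Lemma}\label{determined}
Let $G=H_a+V$ with $a\in A$ and $|V-V_0|\le2$. Suppose that $0<C_0\e\le\delta^2$,
and put $\eta=C_1\e/\delta$ and $K=\partial_\eta F_G(0)$. Then any two
$\e$-solutions $u,u'$ of $G$ satisfy
$$
\|u-u'\|\le\max_{q\in K-K}\langle q,\hat u-\hat u'\rangle+2C_1\delta.
$$
\end{Lemma}

\begin{proof}
Add a constant to $u$ so that $w=u-u'$ has minimum $0$. Then $0\le w\le C_0$. Put
$t=\e/\delta^2$ and $h=t\,\Phi(\hat w)$, so that $0\le h\le1$. Write
$\alpha=\alpha(G)$ and $\beta=\alpha(G+h)$. Let $v$ be a solution of $G+h$. It is
$R$-Lipschitz.

By convexity, $z=(1-\delta)u+\delta v$ is a subsolution of
$$
G(x,dz)\le(1-\delta)(\alpha+\e)+\delta\big(\beta-h(x)\big).
$$
Let $x$ be a maximum point of $z-u'=w+\delta(v-u)$. Lemma~\ref{touch} gives
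$$
\alpha-\e\le(1-\delta)(\alpha+\e)+\delta\big(\beta-h(x)\big),
$$
and therefore $\beta-\alpha\ge h(x)-2\e/\delta=h(x)-2t\delta$. Since
$\|v-u\|\le C_0$, we have $w(x)\ge\max w-C_0\delta$. We also have
$h(x)\ge t\,(w(x)-2R\delta)$. Altogether,
\begin{equation}\label{gain}
F_G(t\hat w)-F_G(0)=\beta-\alpha\ge t\,(\max w-C_1\delta).
\end{equation}

Let $q\in\Delta$ be a subgradient of $F_G$ at $t\hat w$. The left side of
\eqref{gain} is at most $t\langle q,\hat w\rangle$, so
$$
\langle q,\hat w\rangle\ge\max w-C_1\delta.
$$
On the other hand $\langle q,\hat w\rangle\le\max w$. Using \eqref{gain} again, we
get for every $y$
$$
F_G(y)\ge F_G(t\hat w)+\langle q,y-t\hat w\rangle
\ge F_G(0)+\langle q,y\rangle-C_1t\delta.
$$
As $C_1t\delta=\eta$, this means that $q\in K$. Exchanging $u$ and $u'$, we find
$q'\in K$ with $\langle q',\hat w\rangle\le\min w+C_1\delta$. The vector $q-q'$
gives the inequality.
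\end{proof}

From now on thickness refers to the value $\sigma=\delta/N$. Put
$$
D=k\,(r+3n+4),\qquad m_0=D+1.
$$

\begin{Lemma}\label{cover}
In the setting of Lemma~\ref{determined}, suppose that $K$ is not $m_0$-thick. Let
$\chi_m$ be $1$ if $K$ is $m$-thick and $0$ otherwise. Then the $\e$-solutions of
$G$ can be covered in $X$ by
$$
C\Big(1+\sum_{1\le m<m_0}\chi_m\,\delta^{-m}\Big)
$$
sets of diameter at most $C\delta$.
\end{Lemma}

\begin{proof}
Take $m$ and $q^1,\dots,q^m$ from Lemma~\ref{thin}. Each $q^\nu$ is a difference of
two probability vectors. So $u\mapsto(\langle q^\nu,\hat u\rangle)_\nu$ is well
defined on $X$, and it sends the $\e$-solutions into $[-C_0,C_0]^m$. Cover this
cube by at most $C\delta^{-m}$ cubes of side $\delta$.

Suppose that two $\e$-solutions $u,u'$ are sent into the same small cube, and
normalize $w=u-u'$ so that $0\le w\le C_0$. By Lemma~\ref{thin}(ii), every
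$q\in K-K$ satisfies
$$
\langle q,\hat w\rangle\le m\delta+N\sigma C_0=(m+C_0)\,\delta.
$$
Lemma~\ref{determined} gives $\|u-u'\|\le C\delta$. Finally, either $m=0$ or
$\chi_m=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
For $\ell\ge1$, let $N_\ell$ and $\Phi_\ell$ correspond to
$\delta_\ell=2^{-\ell}$, and put $\rho_\ell=\ell^{-2}\delta_\ell^{\,r}$. Let the
vectors $\xi^\ell$ be independent and uniform in $[0,\rho_\ell]^{N_\ell}$, and set
$$
g=\sum_{\ell\ge1}\Phi_\ell(\xi^\ell),\qquad V=V_0+g.
$$
By \eqref{partition} the series converges in $C^r(M)$, uniformly in the $\xi^\ell$.
So the law of $g$ has compact support. It does not depend on $V_0$, and
$0\le g\le2$. By Lemma~\ref{residual}, it suffices to show that
$\dB\Sigma(V)\le D$ almost surely.

Fix a large $\ell$, drop it from the notation, and put
$$
\e=\rho\,\delta^{3n+4}=\ell^{-2}\delta^{\,r+3n+4},\qquad
\eta=C_1\e/\delta,\qquad\sigma=\delta/N.
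$$
Then $C_0\e\le\delta^2$, and
\begin{equation}\label{small}
\frac{N\eta}{\rho\,\sigma^2}=C_1N^3\delta^{3n+1}\le C\delta.
\end{equation}
Choose a finite set $A_\ell\subset A$ such that every $a'\in A$ is within
$\e/(2L)$ of some $a\in A_\ell$, with
$$
\#A_\ell\le C\e^{-k}=C\ell^{2k}\delta^{-D}.
$$
For such $a$ and $a'$, the Hamiltonians $H_a$ and $H_{a'}$ differ by at most $\e/2$
on $\{|p|\le R\}$. By \eqref{compare}, the constants $\alpha(H_a+V)$ and
$\alpha(H_{a'}+V)$ also differ by at most $\e/2$. So every element of $\Sigma(V)$
is an $\e$-solution of $H_a+V$ for some $a\in A_\ell$.

For $a\in A_\ell$ let $K_a=\partial_\eta F_{H_a+V}(0)$. The potential
$W=V-\Phi_\ell(\xi^\ell)$ is independent of $\xi^\ell$, and
$$
K_a=\partial_\eta F_{H_a+W}(\xi^\ell).
$$
Apply Proposition~\ref{thick} conditionally on $W$. By \eqref{small},
\begin{equation}\label{prob}
\mathbb P(K_a\text{ is $m$-thick})\le C\delta^m\qquad\text{for }1\le m\le m_0.
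\end{equation}

We use this estimate twice. First, the probability that $K_a$ is $m_0$-thick for
some $a\in A_\ell$ is at most $C\ell^{2k}\delta^{m_0-D}=C\ell^{2k}2^{-\ell}$.
Second, let $\chi_{a,m}$ be the indicator of the event in \eqref{prob}. The random
variable
$$
Y_\ell=\sum_{a\in A_\ell}\Big(1+\sum_{1\le m<m_0}\chi_{a,m}\,\delta^{-m}\Big)
$$
has expectation at most $C\ell^{2k}\delta^{-D}$. So it exceeds
$\ell^{2k+2}\delta^{-D}$ with probability at most $C\ell^{-2}$.

Both probabilities are summable in $\ell$. Hence, almost surely, neither event
occurs when $\ell$ is large. For those $\ell$, Lemma~\ref{cover} shows that
$\Sigma(V)$ is covered by $C\ell^{2k+2}2^{\ell D}$ sets of diameter at most
$C2^{-\ell}$. Therefore $\dB\Sigma(V)\le D$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{tonelli}.}
The backward weak KAM solutions of class $c$ are the elements of $\cS(H_c+V)$. The
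forward ones are the negatives of the elements of $\cS(\check H_c+V)$, where
$\check H_c(x,p)=H_c(x,-p)$; see \cite{Fa}. Theorem~\ref{main} applies to both
families, which gives the first claim. Let $\Sigma(V)$ and $\check\Sigma(V)$ be the
corresponding unions over a ball of classes. The barrier functions of these
classes lie in $\Sigma(V)+\check\Sigma(V)$. This set depends upper
semi-continuously on $V$. For $V$ in a prevalent set, its upper box dimension is at
most $2b\,(r+3n+4)$. We conclude by Lemma~\ref{residual}.
\qed

\appendix

\section{Viscosity Solutions}

Let $G:T^*M\to\R$ be continuous. A continuous function $u$ is a \emph{subsolution}
of $G(x,du)\le0$ if $G(x,d_x\phi)\le0$ whenever $\phi$ is $C^1$ and $u-\phi$ has a
local maximum at $x$. \emph{Supersolutions} are defined with minima and the reverse
inequality, and a \emph{solution} is both. Besides the existence of $\alpha(H)$, we
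use the following standard facts; see \cite{Ba,Fa,DFIZ}.
\begin{itemize}
\item If $G$ is coercive, every subsolution is Lipschitz, with constant at most
$\max\{|p|:G(x,p)\le0\}$.
\item If $G_j\to G$ locally uniformly, a uniform limit of solutions of $G_j=0$ is a
solution of $G=0$.
\item If $G$ is convex in $p$, a Lipschitz function is a subsolution if and only if
it satisfies the inequality almost everywhere.
\end{itemize}
Testing a solution at its extrema gives
$\min_xH(x,0)\le\alpha(H)\le\max_xH(x,0)$. Together with the first fact, this
yields the uniform Lipschitz bounds of Section~3. We include the usual proof, by
doubling of variables, of the comparison statement that we need.

\begin{Lemma}\label{touch}
Let $u$ be an $R$-Lipschitz subsolution of $G(x,du)\le0$, and let $u'$ be a
supersolution of $G'(x,du')\ge0$. If $u-u'$ has a maximum at $x$, there is
$p\in T^*_xM$ such that $|p|\le R$ and
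$$
G(x,p)\le0\le G'(x,p).
$$
\end{Lemma}

\begin{proof}
Work in a closed coordinate ball centered at $x$. For $\tau>0$, let
$(y_\tau,z_\tau)$ maximize
$$
u(y)-u'(z)-\frac{|y-z|^2}{2\tau}-|y-x|^2.
$$
As $\tau\to0$, every limit point has the form $(y,y)$ with
$(u-u')(y)-|y-x|^2\ge(u-u')(x)$, so $y=x$. In particular $y_\tau$ and $z_\tau$ are
interior points for small $\tau$. With $p_\tau=(y_\tau-z_\tau)/\tau$, we get
$$
G\big(y_\tau,\,p_\tau+2(y_\tau-x)\big)\le0\le G'(z_\tau,p_\tau).
$$
The covector on the left is a superdifferential of $u$, so its norm is at most $R$.
Any limit point $p$ of $p_\tau$ has the required properties.
\end{proof}

\begin{Cor}\label{alpha}
If $H$ is a convex Hamiltonian, the function $V\mapsto\alpha(H+V)$ is convex and
nondecreasing on $C^0(M)$, and it commutes with the addition of constants.
\end{Cor}

\begin{proof}
By Lemma~\ref{touch}, $\alpha(H+V)$ is the least $\beta$ such that
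$H(x,du)+V\le\beta$ has a subsolution. This gives the last two properties. By the
third fact above, the set of triples $(u,V,\beta)$ satisfying this inequality is
convex, which gives the first.
\end{proof}

\end{document}
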